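\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A sharp form of Saitoh's inequality]
{A sharp form of Saitoh's inequality for conjugate Hardy $H^{2}$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we find the optimal concave bound for the Bergman kernel $B$ in terms of the conjugate Hardy $H^{2}$ kernel $\hat R$ and the logarithmic capacity $c_\beta$, on planar regular regions and on finite bordered Riemann surfaces. It gives $\hat R-\pi B\geq\kappa(\pi B-c_\beta^{2})$ with the best constant $\kappa=3.3509\ldots$, and the sharp inequality $\hat R\geq\pi B\,(1+\log(\hat R/c_\beta^{2}))$ whenever $\hat R/c_\beta^{2}\geq 6.0091\ldots$. We also show that the two-point form of Saitoh's inequality is false.
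\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the interior of a compact connected bordered Riemann surface with nonempty boundary. The basic example is a planar regular region, that is, a plane domain bounded by $n$ disjoint analytic Jordan curves. Let $G(z,w)<0$ be the Green function of $D$. In a local coordinate, the logarithmic capacity is
$$c_\beta(w)=\exp\lim_{z\to w}\big(G(z,w)-\log|z-w|\big).$$

We identify a holomorphic $1$-form $F$ with its coefficient in a local coordinate. For $t\in D$ put
$$\|F\|_t^2=\frac1{2\pi}\int_{\partial D}|F(z)|^2\Big(\frac{\partial G(z,t)}{\partial\nu_z}\Big)^{-1}d|z|,$$
where $\nu_z$ is the outer unit normal. On the diagonal, the Bergman kernel and the conjugate Hardy $H^2$ kernel (see \cite{Saitoh88}) are
$$B(w)=\sup_F\frac{|F(w)|^2}{\int_D|F|^2},\qquad
\hat R_t(w,\bar w)=\sup_F\frac{|F(w)|^2}{\|F\|_t^2}.$$
Here $F\not\equiv0$ runs over the forms holomorphic on $\bar D$, which are dense in the Bergman space and in the Hardy space. We write $\hat R(w)=\hat R_w(w,\bar w)$. The ratios of $c_\beta^2$, $B$ and $\hat R$ do not depend on the coordinate.

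For planar regular regions with $n>1$, Yamada \cite{Yamada98} listed the conjectures
$$c_\beta^2<\pi B<\hat R.$$
The first is Suita's conjecture \cite{Suita}. B\l ocki \cite{Blocki} proved $c_\beta^2\leq\pi B$ for plane domains, and Guan and Zhou \cite{GZ} settled the conjecture, with its equality case, on open Riemann surfaces. The second is Saitoh's conjecture, which was proved by Guan.

\begin{Theorem}[\cite{Guan}]\label{thm:guan}
On a planar regular region with $n>1$ boundary components, $\hat R(w)>\pi B(w)$ for every $w$.
\end{Theorem}

Theorem \ref{thm:guan} has been extended to weights and higher derivatives \cite{GY1}, to products \cite{GY2} and to fibrations \cite{GLY}. Deng, Huang and Liu \cite{DHL} recently estimated the Suita defect $\log(\pi B/c_\beta^2)$ in terms of periods. To our knowledge, Theorem \ref{thm:guan} has remained the best comparison between the unweighted kernels $\hat R$ and $B$.

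In the present article, we estimate the gap between them. Let $\tau=1.7932\ldots$ be the positive root of $e^\tau=1+\tau+\tau^2$, and put
\begin{equation}\label{eq:Phi}
\kappa=\frac{e^\tau}{\tau}=3.3509\ldots,\qquad
\Phi(x)=\begin{cases}
1+\dfrac{x-1}{1+\kappa},&1\leq x\leq e^\tau=6.0091\ldots,\\[3mm]
\dfrac{x}{1+\log x},&x\geq e^\tau.
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:main}
For every $D$ and every $w\in D$, we have $\hat R(w)\geq c_\beta(w)^2$ and
\begin{equation}\label{eq:main}
\frac{\pi B(w)}{c_\beta(w)^2}\leq\Phi\Big(\frac{\hat R(w)}{c_\beta(w)^2}\Big).
\end{equation}
Equality holds in \eqref{eq:main} if and only if $D$ is conformally equivalent to the unit disc.
\end{Theorem}

Since $\Phi(x)\leq 1+(x-1)/(1+\kappa)\leq x$, this contains Theorem \ref{thm:guan}, in any genus, and gives the following.

\begin{Corollary}\label{cor:main}
Suppose that $D$ is not conformally equivalent to the unit disc. Then
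\begin{equation}\label{eq:linear}
\hat R-\pi B>\kappa\,(\pi B-c_\beta^2)
\end{equation}
at every point of $D$. At every point where $\hat R\geq e^\tau c_\beta^2$,
\begin{equation}\label{eq:log}
\hat R>\Big(1+\log\frac{\hat R}{c_\beta^2}\Big)\pi B.
\end{equation}
\end{Corollary}

These bounds are optimal already in the plane.

\begin{Theorem}\label{thm:sharp}
For every $x>1$ there are planar regular regions $D_n$ and points $w_n\in D_n$ at which
$$\lim_{n\to\infty}\frac{\hat R}{c_\beta^2}=x,\qquad
\liminf_{n\to\infty}\frac{\pi B}{c_\beta^2}\geq\frac{x}{1+\log x}.$$
Consequently:

$(1)$ the constant $\kappa$ in \eqref{eq:linear} is the best possible;

$(2)$ inequality \eqref{eq:log} is sharp at every value $x\geq e^\tau$ of $\hat R/c_\beta^2$;

$(3)$ $\Phi$ is the smallest concave function for which \eqref{eq:main} holds;

$(4)$ the closed convex hull of all pairs $(\hat R/c_\beta^2,\pi B/c_\beta^2)$ is
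$$\{(x,y):x\geq1,\ 1\leq y\leq\Phi(x)\}.$$
\end{Theorem}

By (4), Suita's inequality and Theorem \ref{thm:main} imply every linear inequality among $c_\beta^2$, $\pi B$ and $\hat R$ that holds for all $D$.

\begin{Remark}\label{rem:range}
Inequality \eqref{eq:log} fails on some annuli, so a restriction on $\hat R/c_\beta^2$ is necessary. For $1<x<e^\tau$ we do not determine the best bound among functions that need not be concave. It lies between $x/(1+\log x)$ and $\Phi(x)$, which differ by less than $5\%$. See Section \ref{sec:remark}.
\end{Remark}

One may also try to strengthen Theorem \ref{thm:guan} by separating the pole from the point of evaluation. Let $R_t(z,\bar w)$ be the reproducing kernel of the Hardy space of functions, normed by the harmonic measure at $t$. Since $R_t(t,\bar t)=1$, Saitoh's inequality is the case $z=t$ of
$$R_t(z,\bar z)\hat R_t(z,\bar z)\geq\pi B(z).$$
This would hold for all $z$ if the kernel $R_t\hat R_t-\pi B$ were positive semidefinite. Definiteness questions of this kind go back to Hejhal and Saitoh (see \cite{Hejhal,Saitoh77,Saitoh88,Yamada99}). Here the answer is negative.

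\begin{Theorem}\label{thm:two}
For every $\delta>0$ there are a planar regular region $D$ and points $z,t\in D$ with
$R_t(z,\bar z)\hat R_t(z,\bar z)<\delta\,\pi B(z)$.
\end{Theorem}

The proof of Theorem \ref{thm:main} uses neither the concavity of minimal $L^2$ integrals nor the solution of Suita's conjecture, which are the ingredients of \cite{Guan}. We transfer the problem to the plane by the counting function of an extremal meromorphic function. We then construct a test function for $B$ by approximately solving a Beltrami-type equation adapted to the level curves of the counting function.

\section{Preparations}

In this section we fix $w\in D$ and a local coordinate at $w$, and we write
$$c=c_\beta(w),\qquad g=-2G(\cdot,w),\qquad dm=\frac1{2\pi}\frac{\partial G(z,w)}{\partial\nu_z}\,d|z|.$$
Thus $m$ is the harmonic measure at $w$. Integrals over open sets are taken with respect to area.

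\subsection{Dual descriptions of the two kernels}

The two lemmas below are instances of the classical duality for kernel functions (compare \cite{Fay,Saitoh88}). We call a function \emph{admissible} if it is meromorphic on $\bar D$ and its only pole there is a simple pole at $w$ with residue $1$.

\begin{Lemma}\label{lem:dualR}
$\hat R(w)$ is the minimum of $\int_{\partial D}|f|^2dm$ over admissible $f$. It is attained by a function with $\int_{\partial D}f\,dm=0$.
\end{Lemma}

\begin{proof}
Put $\omega=2\frac{\partial}{\partial z}G(z,w)\,dz$. Along $\partial D$ this form has no zeros and equals $2\pi i\,dm$, and $\|F\|_w^2=\int|F/\omega|^2dm$. If $f$ is admissible, then
\begin{equation}\label{eq:res}
F(w)=\frac1{2\pi i}\int_{\partial D}fF=\int_{\partial D}f\,\frac F\omega\,dm.
\end{equation}
Hence $\hat R(w)\leq\int|f|^2dm$.

Let $\gamma$ be the genus of the Schottky double of $D$, and let $\iota$ be its anticonformal involution. By reflection, $\omega$ extends to the double with divisor $Z+\iota Z-w-\iota w$, where $Z$ is an effective divisor of degree $\gamma$ in $D\setminus\{w\}$. By the Riemann--Roch theorem, the meromorphic functions with polar divisor at most $w+\iota Z$ form a space of dimension at least $2$. Choose $f\not\equiv0$ in this space with $f(\iota w)=0$.

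The form $\eta=\overline{f\circ\iota}\;\omega$ is holomorphic on $\bar D$, and $\eta=\bar f\omega$ on $\partial D$. Therefore
$$\langle F,\eta\rangle_w=\frac1{2\pi i}\int_{\partial D}fF=(\operatorname{Res}_wf)\,F(w).$$
Taking $F=\eta$ shows that the residue is not zero, so we may normalize it to be $1$. Then $f$ is admissible, $\eta$ represents evaluation at $w$, and $\hat R(w)=\|\eta\|_w^2=\int|f|^2dm$. Finally, $\int\bar f\,dm=\frac1{2\pi i}\int_{\partial D}\eta=0$.
\end{proof}

From now on, $f$ denotes this extremal function.

\begin{Lemma}\label{lem:dualB}
Let $u$ be smooth on $\bar D\setminus\{w\}$, with $u=0$ on $\partial D$ and $u=f$ near $w$. Then $\pi B(w)\leq\frac1\pi\int_D|u_{\bar z}|^2$.
\end{Lemma}

\begin{proof}
For $F$ holomorphic on $\bar D$, Stokes' theorem gives $\pi F(w)=-\int_Du_{\bar z}F$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The counting function}

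Near $w$ we can write $g=\log|\zeta|^2$, where $1/\zeta$ is a local coordinate centered at $w$. After a rotation of $\zeta$,
$$f=c\zeta+\sum_{k\geq1}b_k\zeta^{-k}.$$
There is no constant term because $\operatorname{Res}_w(f\omega)=\int f\,dm=0$.

For $\xi\in\mathbb C$, consider the Nevanlinna counting function
$$N(\xi)=\sum_{z\in D,\ f(z)=\xi}g(z)\geq0,$$
where preimages are counted with multiplicity. It is continuous, by Hurwitz's theorem and the vanishing of $g$ on $\partial D$. Jensen's formula reads
\begin{equation}\label{eq:jensen}
N(\xi)=\int_{\partial D}\log|f-\xi|^2dm-\log c^2.
\end{equation}
So $N$ is subharmonic on $\mathbb C$ and harmonic near $\infty$. With $\partial=\partial/\partial\xi$,
\begin{equation}\label{eq:asymp}
N=\log|\xi|^2+O(1),\qquad \xi\,\partial N=1+O(|\xi|^{-1})\qquad(\xi\to\infty).
\end{equation}
Define
$$a(s)=\frac1\pi\operatorname{Area}\{N<s\},\qquad s\geq0.$$

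Every sufficiently large value is taken by $f$ exactly once, and $N\circ f=g$ near $w$. So for large $T$ the set $\{N<T\}$ is the interior of the Jordan curve $f(\{g=T\})$, and its preimage is $\{g<T\}$. Let $V(T)$ be the mean value of $|f|^2$ on the circle $\{|\zeta|^2=e^T\}=\{g=T\}$. For large $T$,
\begin{equation}\label{eq:Va}
V(T)=c^2e^T+\sum_{k\geq1}|b_k|^2e^{-kT},\qquad
a(T)=c^2e^T-\sum_{k\geq1}k|b_k|^2e^{-kT}.
\end{equation}
In particular $V'(T)=a(T)$.

The next lemma is a form of the Littlewood--Paley--Stanton identity (see \cite{Shapiro} for the disc).

\begin{Lemma}\label{lem:LP}
$\hat R(w)=c^2+\int_0^\infty\big(c^2e^s-a(s)\big)ds$.
\end{Lemma}

\begin{proof}
Green's formula for $g$ and $|f|^2$ on $\{g<T\}$, together with Lemma \ref{lem:dualR}, gives
$$\frac1\pi\int_{\{g<T\}}g|f'|^2=Ta(T)-V(T)+\hat R(w).$$
By the change of variables $\xi=f(z)$, the left side equals
$$\frac1\pi\int_{\{N<T\}}N=Ta(T)-\int_0^Ta(s)\,ds.$$
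Thus $\hat R(w)=V(T)-\int_0^Ta(s)\,ds$. Let $T\to\infty$ and use \eqref{eq:Va}.
\end{proof}

\subsection{An isoperimetric inequality on level curves}

For $0<\varepsilon\leq1$, let $M=M_\varepsilon$ be the convolution of $\max(N,\varepsilon)$ with a smooth radial probability density supported in $\{|\xi|\leq\varepsilon\}$. Then $M$ is smooth and subharmonic, $M\geq\max(N,\varepsilon)$, and $M=N$ outside a compact set independent of $\varepsilon$. In particular, $\int_{\mathbb C}\Delta M=4\pi$.

Put $a_\varepsilon(s)=\frac1\pi\operatorname{Area}\{M_\varepsilon<s\}$. Since $M_\varepsilon$ tends to $N$ from above, we have $a_\varepsilon\leq a$ and $a_\varepsilon\to a$ pointwise as $\varepsilon\to0$. Moreover, $a_\varepsilon=a$ outside a bounded interval independent of $\varepsilon$.

Define $\sigma=-\partial M/\bar\partial M$ where $\nabla M\neq0$, and $\sigma=1$ elsewhere. Thus $|\sigma|=1$ and $\sigma\bar\partial M=-\partial M$ everywhere.

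\begin{Lemma}\label{lem:iso}
For every regular value $s$ of $M$ and every smooth $\ell:\mathbb C\to\mathbb C$,
$$\int_{\{M<s\}}\big(|\partial\ell|^2-|\bar\partial\ell|^2\big)\leq\int_{\{M=s\}}\frac{|\partial\ell+\sigma\bar\partial\ell|^2}{|\nabla M|}\,d|\xi|.$$
\end{Lemma}

\begin{proof}
The set $\{M=s\}$ is a finite union of smooth Jordan curves, with unit tangent $i\bar\partial M/|\bar\partial M|$. So the tangential derivative of $\ell$ has modulus $|\partial\ell+\sigma\bar\partial\ell|$.

By Stokes' theorem, the left side is the sum of the signed areas $\frac1{2i}\oint\bar\ell\,d\ell$ of the images of these curves. The signed area of any closed curve is at most the square of its length divided by $4\pi$. Hence the left side is at most
$$\frac1{4\pi}\Big(\int_{\{M=s\}}|\partial\ell+\sigma\bar\partial\ell|\,d|\xi|\Big)^2.$$
Now apply the Cauchy--Schwarz inequality and
$\int_{\{M=s\}}|\nabla M|\,d|\xi|=\int_{\{M<s\}}\Delta M\leq4\pi$.
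\end{proof}

The case $\ell(\xi)=\xi$ is a classical argument of Carleman type. It was used for sublevel sets of Green functions by B\l ocki and Zwonek \cite{BZ}. Here it gives the following.

\begin{Lemma}\label{lem:P}
There is a probability measure $P$ on $[0,\infty)$ such that $a(s)=c^2e^sP([0,s))$ for all $s\geq0$. If $P$ has bounded support, then $D$ is conformally equivalent to the unit disc.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:iso} with $\ell(\xi)=\xi$, Sard's theorem and the coarea formula give
$$a_\varepsilon(s_2)-a_\varepsilon(s_1)\geq\int_{s_1}^{s_2}a_\varepsilon(s)\,ds\qquad(s_1<s_2).$$
The same inequality for $a$ follows by letting $\varepsilon\to0$. Hence $c^{-2}e^{-s}a(s)$ is nondecreasing. It is left continuous, vanishes at $0$, and tends to $1$ by \eqref{eq:Va}. This defines $P$.

If $P$ has bounded support, then $a(T)=c^2e^T$ for large $T$, so all $b_k$ vanish by \eqref{eq:Va}. Thus $g=\log|f/c|^2$ near $w$. By harmonic continuation, $f$ has no zeros in $D$ and this identity holds on $D\setminus\{w\}$. So $c/f$ is a proper holomorphic map onto the unit disc with a single simple zero, and is therefore biholomorphic.
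\end{proof}

\subsection{A Beltrami-type equation}

For smooth $\phi:\mathbb C\to\mathbb C$, put
$$L\phi=(1+M)\,\partial\phi+\sigma\,\bar\partial\phi.$$

\begin{Lemma}\label{lem:beltrami}
For every $\delta>0$ there is a smooth function $\phi$ on $\mathbb C$ such that $\phi=\xi/N$ near $\infty$ and $\frac1\pi\int_{\mathbb C}|L\phi-1|^2<\delta$.
\end{Lemma}

\begin{proof}
Since $\sigma\bar\partial M=-\partial M$, we have
$$L\Big(\frac\xi M\Big)-1=\frac{1-\xi\,\partial M}{M}.$$
By \eqref{eq:asymp}, this is $O\big((|\xi|\log|\xi|)^{-1}\big)$ at infinity, so it belongs to $L^2(\mathbb C)$. It therefore suffices to prove that $L(C_c^\infty(\mathbb C))$ is dense in $L^2(\mathbb C)$.

Suppose that $v\in L^2(\mathbb C)$ and $\int v\,L\varphi=0$ for all $\varphi\in C_c^\infty(\mathbb C)$. Then $\partial((1+M)v)=-\bar\partial(\sigma v)$ in the sense of distributions. The Fourier symbols of $\partial$ and $\bar\partial$ have the same modulus. So by Plancherel's theorem there is $v_1\in L^2(\mathbb C)$ with
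$$\partial v_1=-\bar\partial(\sigma v),\qquad\|v_1\|_{L^2}=\|\sigma v\|_{L^2}=\|v\|_{L^2}.$$
The function $E=(1+M)v-v_1$ is antiholomorphic on $\mathbb C$, and $E/(1+M)\in L^2(\mathbb C)$. Since $M$ grows logarithmically, the mean value inequality on large discs gives $E=0$. Hence $\|(1+M)v\|_{L^2}=\|v\|_{L^2}$. As $M>0$, this forces $v=0$.
\end{proof}

\subsection{The function $\Phi$}

\begin{Lemma}\label{lem:Phi}
$\Phi$ is the least concave majorant of $h(x)=x/(1+\log x)$ on $[1,\infty)$. It is of class $C^1$, and it is strictly concave on $[e^\tau,\infty)$.
\end{Lemma}

\begin{proof}
We have $h'(e^r)=r/(1+r)^2$. So $h$ is convex on $[1,e]$ and strictly concave on $[e,\infty)$. The equation for $\tau$ gives
$$h'(e^\tau)=\frac{\tau}{(1+\tau)^2}=\frac1{1+\kappa}=\frac{h(e^\tau)-h(1)}{e^\tau-1}.$$
Thus the tangent line at $e^\tau>e$ passes through $(1,h(1))=(1,1)$, and the lemma follows.
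\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The proof has three steps. In Step 1 we bound $B(w)$ by an integral over the $\xi$-plane. In Step 2 we estimate this integral in terms of $a(s)$. In Step 3 we compare the result with $\hat R(w)$.

\medskip
\textbf{Step 1.}
Fix $\varepsilon$ and $\delta$, and take $\phi$ from Lemma \ref{lem:beltrami}. Put
$$p=\partial\phi,\qquad q=\sigma\bar\partial\phi,\qquad\psi=\phi\circ f,\qquad u=g\psi.$$
Then $u$ satisfies the hypotheses of Lemma \ref{lem:dualB}. Let $T$ be so large that \eqref{eq:Va} holds, $\Omega:=\{M<T\}=\{N<T\}$, $\phi=\xi/N$ outside $\Omega$, and $u=f$ on $\{g\geq T\}$.

Since $u=0$ on $\partial D$ and $u=f$ on $\{g=T\}$, Stokes' theorem gives
$$\int_{\{g<T\}}\big(|u_z|^2-|u_{\bar z}|^2\big)=\pi a(T).$$
Since $g$ is harmonic, $|\nabla u|^2=g^2|\nabla\psi|^2+\operatorname{div}(|\psi|^2g\nabla g)$. On $\{g=T\}$ we have $|\psi|^2g=|f|^2/T$, and the flux element of $g$ is $2\,d\arg\zeta$. Hence
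$$\int_{\{g<T\}}\big(|u_z|^2+|u_{\bar z}|^2\big)=\int_{\{g<T\}}g^2\big(|\psi_z|^2+|\psi_{\bar z}|^2\big)+\frac{2\pi V(T)}T.$$
In the integral on the right we change variables by $\xi=f(z)$ and use
$$\sum_{f(z)=\xi}g(z)^2\leq N(\xi)^2\leq M(\xi)^2.$$
Subtracting the two identities and applying Lemma \ref{lem:dualB}, we obtain
\begin{equation}\label{eq:step1}
\pi B(w)\leq\frac1{2\pi}\int_\Omega M^2\big(|p|^2+|q|^2\big)+\frac{V(T)}T-\frac{a(T)}2.
\end{equation}

\medskip
\textbf{Step 2.}
Put $J=|p|^2-|q|^2$ and $W(s)=s+s^2/2$. For each regular value $s\in(0,T)$ of $M$, apply Lemma \ref{lem:iso} to $\ell=\phi-\xi/(1+s)$. Multiply by $1+s$ and integrate in $s$. By Sard's theorem, the coarea formula and Fubini's theorem,
\begin{equation}\label{eq:coarea}
\begin{split}
&\int_\Omega(1+M)\Big|p+q-\frac1{1+M}\Big|^2\\
&\qquad\geq\int_0^T(1+s)\int_{\{M<s\}}\Big(\Big|p-\frac1{1+s}\Big|^2-|q|^2\Big)\,ds\\
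&\qquad=\int_\Omega\Big[\big(W(T)-W(M)\big)J-2(T-M)\operatorname{Re}p+\log\frac{1+T}{1+M}\Big].
\end{split}
\end{equation}
The critical set of $M$ causes no difficulty, because the integrand on the left is nonnegative.

Since $\phi=\xi/T$ on $\partial\Omega$, Stokes' theorem gives $\int_\Omega J=\pi a(T)/T^2$ and $\int_\Omega p=\pi a(T)/T$. So if we set
$$Q=(1+M)\Big|p+q-\frac1{1+M}\Big|^2+W(M)J-2M\operatorname{Re}p,$$
then \eqref{eq:coarea} becomes
\begin{equation}\label{eq:Q}
\int_\Omega Q\geq\pi a(T)\Big(\frac1T-\frac32\Big)+\int_\Omega\log\frac{1+T}{1+M}.
\end{equation}

Expanding the squares gives the pointwise identity
\begin{equation}\label{eq:square}
\frac{M^2}2\big(|p|^2+|q|^2\big)+Q=\big|(1+M)p+q-1\big|^2-\frac M{1+M}.
\end{equation}
The first term on the right is $|L\phi-1|^2$. We also have
$$\frac M{1+M}+\log\frac{1+T}{1+M}=\frac T{1+T}+\int_M^T\frac{s\,ds}{(1+s)^2}.$$
Integrating \eqref{eq:square} over $\Omega$ and using \eqref{eq:Q}, we get
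$$\frac1{2\pi}\int_\Omega M^2\big(|p|^2+|q|^2\big)\leq\delta+a(T)\Big(\frac32-\frac1T-\frac T{1+T}\Big)-\int_0^T\frac{s\,a_\varepsilon(s)}{(1+s)^2}\,ds.$$
Together with \eqref{eq:step1}, this yields
$$\pi B(w)\leq\delta+\frac{V(T)-a(T)}T+\frac{a(T)}{1+T}-\int_0^T\frac{s\,a_\varepsilon(s)}{(1+s)^2}\,ds.$$

Now use \eqref{eq:Va} and the identity
\begin{equation}\label{eq:primitive}
\frac{e^T}{1+T}=1+\int_0^T\frac{se^s}{(1+s)^2}\,ds.
\end{equation}
Letting first $T\to\infty$, then $\delta\to0$, and finally $\varepsilon\to0$, we arrive at
\begin{equation}\label{eq:key}
\pi B(w)\leq c^2+\int_0^\infty\frac s{(1+s)^2}\big(c^2e^s-a(s)\big)ds.
\end{equation}

\medskip
\textbf{Step 3.}
By Lemma \ref{lem:P}, $c^2e^s-a(s)=c^2e^sP([s,\infty))$. Insert this into Lemma \ref{lem:LP} and into \eqref{eq:key}. Fubini's theorem and \eqref{eq:primitive} give
\begin{equation}\label{eq:mixture}
x:=\frac{\hat R(w)}{c^2}=\int e^r\,dP(r),\qquad
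\frac{\pi B(w)}{c^2}\leq\int\frac{e^r}{1+r}\,dP(r).
\end{equation}
In particular $x\geq1$. Let $\Lambda$ be the tangent line of $\Phi$ at $x$. By Lemma \ref{lem:Phi},
$$\frac{\pi B(w)}{c^2}\leq\int\Phi(e^r)\,dP(r)\leq\int\Lambda(e^r)\,dP(r)=\Phi(x).$$
This is \eqref{eq:main}.

If equality holds, then $\Phi(e^r)=\Lambda(e^r)$ for $P$-almost every $r$. The set $\{\Phi=\Lambda\}$ is bounded, because $\Phi$ is strictly concave on $[e^\tau,\infty)$. So $P$ has bounded support, and $D$ is conformally equivalent to the unit disc by Lemma \ref{lem:P}. Conversely, on the disc $\hat R=\pi B=c_\beta^2$, and $\Phi(1)=1$. This completes the proof. \qed

\section{Proofs of Theorem \ref{thm:sharp}, Theorem \ref{thm:two} and Remark \ref{rem:range}}

\subsection{A family of lemniscate regions}

Fix $r>0$, put $\rho=e^{-r/2}$, and let
$$D_n=\{z\in\mathbb C:|z^n-1|>\rho^n\}\cup\{\infty\}.$$
This domain is bounded by $n$ analytic Jordan curves, and $z\mapsto1/(z-1)$ maps it onto a bounded regular region. We take $w=\infty$, with the local coordinate $1/z$. Then
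$$G(z,\infty)=\log\rho-\frac1n\log|z^n-1|,\qquad c_\beta(\infty)^2=e^{-r},\qquad\omega=-\frac{z^{n-1}\,dz}{z^n-1}.$$
On $\partial D_n$ we have $|z|\to1$ uniformly as $n\to\infty$. The forms
$$F_k=-z^{-k}\omega=\frac{z^{n-1-k}\,dz}{z^n-1},\qquad1\leq k\leq n-1,$$
are holomorphic on $\bar D_n$. They are mutually orthogonal in the Bergman space, since the rotation by $2\pi/n$ multiplies them by distinct roots of unity.

\begin{Lemma}\label{lem:norm}
For each fixed $k\geq1$, $\lim_{n\to\infty}\frac1\pi\int_{D_n}|F_k|^2=r+\frac1k$.
\end{Lemma}

\begin{proof}
The substitution $v=z^n$ gives
$$\frac1\pi\int_{D_n}|F_k|^2=\frac1{n\pi}\int_{\{|v-1|>\rho^n\}}\frac{|v|^{-2k/n}}{|v-1|^2}.$$
On $\{\rho^n<|v-1|<1/2\}$ the numerator tends to $1$ uniformly, so the contribution of this set tends to $-2\log\rho=r$. On $\{|v|>2\}$ we have $|v-1|^{-2}=|v|^{-2}+O(|v|^{-3})$, so this set contributes $2^{-2k/n}/k+O(1/n)$. The remaining set contributes $O(1/n)$.
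\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Take $r=\log x$. The function $z$ is admissible on $D_n$, and $|F_1(\infty)|=1$. By the definition of $\hat R$ and Lemma \ref{lem:dualR},
$$\Big(\int|z|^{-2}dm\Big)^{-1}\leq\hat R(\infty)\leq\int|z|^2dm.$$
Hence $\hat R(\infty)\to1$. Lemma \ref{lem:norm} with $k=1$ gives $\liminf\pi B(\infty)\geq1/(1+r)$. Since $c_\beta(\infty)^2=1/x$, the first assertion follows.

For $x\geq e^\tau$, Theorem \ref{thm:main} now shows that $(\hat R/c_\beta^2,\pi B/c_\beta^2)$ converges to $(x,\Phi(x))$. This proves (2), and the case $x=e^\tau$ proves (1).

A concave function satisfying \eqref{eq:main} is continuous on $(1,\infty)$, so it majorizes $x/(1+\log x)$ there. It does so at $x=1$ as well, by the example of the disc. Thus (3) follows from Lemma \ref{lem:Phi}.

The set in (4) is closed and convex. It contains all the pairs, by Theorem \ref{thm:main} and Suita's inequality $\pi B\geq c_\beta^2$ \cite{Blocki,GZ}. Conversely, the closed convex hull of the pairs contains $(1,1)$ and the points $(x,\Phi(x))$ with $x\geq e^\tau$. So it contains the graph of $\Phi$. Since $\Phi(x)/x\to0$, it also contains the ray $\{(x,1):x\geq1\}$. This proves (4). \qed

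\subsection{Proof of Theorem \ref{thm:two}}

We use the regions $D_n$ with $t=\infty$, and we fix a point $z$ with $1<|z|<\infty$. For large $n$, this point lies in $D_n$ and stays away from $\partial D_n$.

For a function $H$ in the Hardy space,
$$H(z)=H(\infty)+\frac1{2\pi i}\int_{\partial D_n}\frac{H(v)}{v-z}\,dv.$$
On $\partial D_n$ we have $d|v|=2\pi\rho^n|v|^{1-n}dm=O(\rho^n)\,dm$. Also $H(\infty)=\int H\,dm$. Hence
\begin{equation}\label{eq:two1}
R_\infty(z,\bar z)\leq1+O(\rho^n).
\end{equation}

For a form $F$ holomorphic on $\bar D_n$ we have $\int_{\partial D_n}F=0$. So Cauchy's formula can be written as
$$F(z)=\int_{\partial D_n}\frac v{z(v-z)}\,\frac F\omega\,dm(v).$$
The measure $m$ is invariant under the rotation by $2\pi/n$, and its support approaches the unit circle. It therefore converges weakly to the uniform probability measure on that circle. By the Cauchy--Schwarz inequality,
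\begin{equation}\label{eq:two2}
\limsup_{n\to\infty}\hat R_\infty(z,\bar z)\leq\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|z|^2|e^{i\theta}-z|^2}=\frac1{|z|^2(|z|^2-1)}.
\end{equation}

On the other hand, $|F_k(z)|\to|z|^{-k-1}$. Bessel's inequality and Lemma \ref{lem:norm} give
\begin{equation}\label{eq:two3}
\liminf_{n\to\infty}\pi B(z)\geq\sum_{k\geq1}\frac{|z|^{-2k-2}}{r+1/k}.
\end{equation}
As $r\to0$, the right side tends to $(|z|^2-1)^{-2}$. By \eqref{eq:two1}--\eqref{eq:two3},
$$\limsup_{r\to0}\ \limsup_{n\to\infty}\ \frac{R_\infty(z,\bar z)\hat R_\infty(z,\bar z)}{\pi B(z)}\leq1-|z|^{-2}.$$
It remains to choose $z$ with $1-|z|^{-2}<\delta$. \qed

\subsection{Proof of Remark \ref{rem:range}}\label{sec:remark}

Let $D=\{e^{-l}<|z|<1\}$, fix $w=e^{-s/2}$ with $s>0$, and let $l\to\infty$. Put $b=(1-w^2)^{-2}$. The function
$$f_0(z)=\frac{1-wz}{(1-w^2)(z-w)}$$
is admissible and has no zeros in $\bar D$. On the outer circle $|f_0|^2=b$. On the inner circle, whose harmonic measure is $s/(2l)$, we have $|f_0|^2=be^s(1+O(e^{-l}))$. Jensen's formula and Lemma \ref{lem:dualR} give
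$$c_\beta(w)^2=b\Big(1+\frac{s^2}{2l}+O(l^{-2})\Big),\qquad\hat R(w)\leq b\big(1+O(l^{-1})\big).$$
So $x=\hat R/c_\beta^2$ satisfies $1\leq x\leq1+O(l^{-1})$, and $x/(1+\log x)=1+O(l^{-2})$.

Bessel's inequality for the orthogonal system $z^k$, $k\geq-1$, gives $\pi B(w)\geq b+1/(2lw^2)$. Hence
$$\frac{\pi B(w)}{c_\beta(w)^2}\geq1+\frac{4\sinh^2(s/2)-s^2}{2l}+O(l^{-2}).$$
This exceeds $x/(1+\log x)$ for large $l$, so \eqref{eq:log} fails.

Finally, for $x=e^r$ with $0\leq r\leq\tau$,
$$\frac{(1+\log x)\Phi(x)}x=\frac{(1+r)(1+\kappa e^{-r})}{1+\kappa}.$$
The derivative in $r$ has the sign of $1-\kappa re^{-r}$. So the maximum is attained at $r=0.484\ldots$, the smaller root of $\kappa re^{-r}=1$, and it equals $1.045\ldots$. \qed

\begin{thebibliography}{99}

\bibitem{Blocki} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013), 149--158.

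\bibitem{BZ} Z. B\l ocki and W. Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. 21 (2015), 151--161.

\bibitem{DHL} F. Deng, G. Huang and K. Liu, \emph{Period bounds for Bergman kernel variation and the Suita defect}, arXiv:2611.09341.

\bibitem{Fay} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Guan} Q. Guan, \emph{A proof of Saitoh's conjecture for conjugate Hardy $H^2$ kernels}, J. Math. Soc. Japan 71 (2019), 1173--1179.

\bibitem{GLY} Q. Guan, G. Li and Z. Yuan, \emph{Weighted versions of Saitoh's conjecture in fibration cases}, arXiv:2409.10002.

\bibitem{GY1} Q. Guan and Z. Yuan, \emph{A weighted version of Saitoh's conjecture}, Publ. Res. Inst. Math. Sci. 60 (2024), 539--559.

\bibitem{GY2} Q. Guan and Z. Yuan, \emph{Hardy space, kernel function and Saitoh's conjecture on products of planar domains}, arXiv:2210.14579.

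\bibitem{GZ} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. (2) 181 (2015), 1139--1208.

\bibitem{Hejhal} D. A. Hejhal, \emph{Theta functions, kernel functions, and Abelian integrals}, Mem. Amer. Math. Soc. 129, 1972.

\bibitem{Saitoh77} S. Saitoh, \emph{The exact Bergman kernel and the kernels of Szeg\H o type}, Pacific J. Math. 71 (1977), 545--557.

\bibitem{Saitoh88} S. Saitoh, \emph{Theory of reproducing kernels and its applications}, Pitman Res. Notes Math. Ser. 189, Longman, Harlow, 1988.

\bibitem{Shapiro} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. (2) 125 (1987), 375--404.

\bibitem{Suita} N. Suita, \emph{Capacities and kernels on Riemann surfaces}, Arch. Rational Mech. Anal. 46 (1972), 212--217.

\bibitem{Yamada98} A. Yamada, \emph{Topics related to reproducing kernels, theta functions and the Suita conjecture} (Japanese), S\=urikaisekikenky\=usho K\=oky\=uroku 1067 (1998), 39--47.

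\bibitem{Yamada99} A. Yamada, \emph{Positive differentials, theta functions and Hardy $H^2$ kernels}, Proc. Amer. Math. Soc. 127 (1999), 1399--1408.

\end{thebibliography}

\end{document}
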